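\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\dbar}{\bar\partial}

\begin{document}

\title{Existence of $b$-Symplectic Structures on Closed Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $N$ be a closed stably complex manifold of dimension $2n\geq 6$. We prove that the connected sum $N\# Q_d$ is $b$-symplectic for all large $d$, where $Q_d$ is an explicit sequence of simply connected manifolds with the integral homology of $\CP^{n-1}\times S^2$. No summands with smaller Betti numbers have this property. As an application we determine the possible Betti numbers of closed oriented $b$-symplectic manifolds of even Euler characteristic in these dimensions. The proof converts the conical singularities of Eliashberg and Murphy into an exceptional hypersurface without changing the underlying smooth manifold.
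\end{abstract}

\maketitle

\section{Introduction}

It follows from Radko's work \cite{Radko} that every closed oriented surface carries a Poisson bivector field which vanishes transversally along a curve. Guillemin, Miranda and Pires \cite{GMP} studied the corresponding condition in dimension $2n$, namely that $\Pi^n$ vanish transversally along a hypersurface $Z$. They identified these Poisson structures with $b$-symplectic forms and classified them in a neighborhood of $Z$. This leads to the global question of which closed manifolds carry such a structure, which is problem (P1) of Frejlich, Mart\'inez Torres and Miranda \cite{FMM}.

Two obstructions are known for a closed oriented manifold $M$ when $Z$ is nonempty. The tangent bundle must be stably complex \cite{FMM}, and by theorems of M\u{a}rcu\c{t} and Osorno Torres \cite{MO} and of Cavalcanti \cite{Cav} there must be classes $a,b\in H^2(M;\RR)$ with
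$$a^{n-1}b\neq 0\quad\text{and}\quad b^2=0.$$
Thus $M$ has at least as much cohomology as $\CP^{n-1}\times S^2$. In the other direction, an $h$-principle settles the problem for open manifolds \cite{FMM}. For closed ones, Cavalcanti \cite{Cav} used the achiral Lefschetz fibrations of Etnyre and Fuller \cite{EF} to show that $N\#(S^2\times S^2)$ is $b$-symplectic for every simply connected four-manifold $N$. In higher dimensions the constructions in \cite{Cav,CK,FMM} start from symplectic manifolds or symplectic fibrations, and they give no way of prescribing the topology of the result.

In this paper we prove a general existence theorem in every dimension $2n\geq 6$. For $d\geq 3$ consider the polynomial
\begin{equation}\label{eq:f}
f=x_0x_1^{d-1}+x_1x_2^{d-1}+\dots+x_{n-2}x_{n-1}^{d-1}+x_n^d,
\end{equation}
regard $S^2$ as the unit sphere in $\CC\times\RR$, and set
$$Q_d=\left\{([x],\tau,r)\in\CP^n\times S^2\;:\; f(x)=\tau\,x_0^d\right\}.$$
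This is a simply connected $2n$-manifold with the integral homology groups and the rational cohomology ring of $\CP^{n-1}\times S^2$. Our main result (Theorem \ref{thm:main}) is the following:

\begin{quote}
\emph{If $N$ is a closed connected stably complex manifold of dimension $2n\geq 6$, then $N\# Q_d$ is $b$-symplectic for all sufficiently large $d$.}
\end{quote}

There is no assumption on the fundamental group or on the cohomology of $N$. The summand adds exactly the cohomology which the second obstruction requires when $N$ is a sphere, and the hypothesis on $N$ is necessary unless $n$ is divisible by four. It follows that Cavalcanti's inequalities $b_{2i}\geq 2$ are the only restrictions, beyond Poincar\'e duality, on the Betti numbers of $b$-symplectic manifolds of even Euler characteristic (Corollary \ref{cor:betti}). To our knowledge no comparable statement is known for symplectic manifolds. We do not solve (P1) itself: the summand $Q_d$ remains, and how large $d$ must be depends on $N$.

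The proof begins with the theorem of Eliashberg and Murphy \cite{EM}, which allows one to insert $N$ into a symplectic manifold at the cost of singular points modelled on the cone over an overtwisted sphere. Such a point cannot be removed locally. It can however be viewed as a Lefschetz critical point with the wrong orientation, and we show that it can be traded for an exceptional hypersurface provided that it is a node of a closed symplectic submanifold $F$ of codimension two with trivial normal bundle. This step adapts the treatment of achiral Lefschetz fibrations in \cite{Cav,CK} to the neighborhood of a single fiber.

The main task is to find $F$. Near $N$ we construct it by Donaldson's method \cite{Don}, in a form which prescribes its link at the singular points and makes it holomorphic where it leaves this region. The transversality along contact manifolds that we use is due to Mohsen \cite{Moh} and is familiar from \cite{Gir,IMP}. We then shrink the whole region into the singular point of $\{f=0\}$, where the multiplicity is $d-1$, and close up $F$ with a nearby fiber of $Q_d\to S^2$. This outer part of $F$ plays the role of a symplectic hat in the sense of Etnyre and Golla \cite{EG}.

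In section \ref{sec:prelim} we recall the obstructions and the gluing construction for $b$-symplectic manifolds, and in section \ref{sec:Q} we describe the manifolds $Q_d$. In section \ref{sec:achiral} we explain how the singular points arise and how to remove them, and in section \ref{sec:hyp} we construct the submanifold through them. The main theorem is proved in section \ref{sec:existence}, and its consequences are collected in section \ref{sec:consequences}.

\section{When is a manifold $b$-symplectic?}\label{sec:prelim}

Throughout the paper manifolds are oriented and $n\geq 3$. A \textbf{$b$-symplectic structure} on $M^{2n}$ is a Poisson structure $\Pi$ such that $\Pi^n$ is transverse to the zero section. We always require the \textbf{exceptional hypersurface} $Z=\{\Pi^n=0\}$ to be nonempty. Equivalently \cite{GMP}, it is a closed nondegenerate two-form on the $b$-tangent bundle of $(M,Z)$.

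\begin{theorem}[\cite{Cav,FMM,MO}]\label{thm:obstructions}
A closed connected $b$-symplectic manifold $M^{2n}$ is stably complex, and it has classes $a,b\in H^2(M;\RR)$ with $a^{n-1}b\neq0$ and $b^2=0$. In particular $b_{2i}(M)\geq 2$ for $0<i<n$.
\end{theorem}

We will build $b$-symplectic manifolds out of symplectic pieces of the following kind.

\begin{definition}
A compact symplectic manifold $(W,\omega)$ has \textbf{cosymplectic boundary} if $\partial W$ is equipped with a closed one-form $\theta$ such that $\theta\wedge\omega^{n-1}$ is a positive volume form for the boundary orientation.
\end{definition}

\begin{lemma}[\cite{Cav,FMM}]\label{lem:gluing}
Let $M_+$ and $M_-$ be symplectic manifolds with cosymplectic boundary. Suppose that both boundaries are identified with $Z$, in such a way that the one-forms agree and the symplectic forms pull back to the same two-form $\eta$. Then $M_+\cup_Z\overline{M_-}$ is $b$-symplectic with exceptional hypersurface $Z$.
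\end{lemma}

\begin{proof}
By the coisotropic neighborhood theorem both pieces have collars with the form $\eta+dt\wedge\theta$, $t\leq 0$. On their union we get a coordinate $r$ with $t=-|r|$. Replace $-|r|$ by a function of $|r|$ which has negative derivative, equals $-\log|r|$ near $r=0$, and is unchanged near the ends of the collars.
\end{proof}

\begin{example}\label{ex:family}
Let $\tau$ be a proper holomorphic map from a K\"ahler manifold to a domain in $\CC$, and let $\Delta$ be a compact region of this domain bounded by a smooth curve of regular values. Then $\tau^{-1}(\Delta)$ has cosymplectic boundary, with $\theta$ the pullback of a positive one-form on $\partial\Delta$.
\end{example}

\section{The manifolds $Q_d$}\label{sec:Q}

Let $f$ be the polynomial (\ref{eq:f}) and $\DD\subset\CC$ the closed unit disc. The manifold $Q_d$ is the double of
$$W_d=\left\{([x],\tau)\in\CP^n\times\DD\;:\;f(x)=\tau\,x_0^d\right\}.$$
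The central fiber $\{f=0\}$ is one of the homology projective spaces of Barthel and Dimca \cite{BD}.

\begin{proposition}\label{prop:Q}
The space $W_d$ is a smooth manifold on which $\tau$ has a single critical point. Its double $Q_d$ is simply connected, and has the integral homology groups and the rational cohomology ring of $\CP^{n-1}\times S^2$.
\end{proposition}

\begin{proof}
The equations $\partial f/\partial x_i=0$ for $i=0,\dots,n-2$ give successively $x_1=\dots=x_{n-1}=0$, and $\partial f/\partial x_n=0$ gives $x_n=0$. So $\{f=0\}$ is singular only at $o=[1:0:\dots:0]$. It follows that $W_d$ is smooth and $\tau$ is a submersion along $x_0=0$. In the chart $x_0=1$ the space $W_d$ is a domain in $\CC^n$ and $\tau=f(1,z)$. This polynomial is weighted homogeneous, so its critical points lie in its zero set, and $o$ is the only one.

Consequently $W_d$ deformation retracts onto $\{f=0\}$. The part of this hypersurface where $x_1\neq0$ is a copy of $\CC^{n-1}$, as one sees by solving for $x_0$. The part where $x_1=0$ is the cone with vertex $o$ over the hypersurface of the same form in the variables $x_2,\dots,x_n$. Starting from the empty set in $\CP^0$ or a point in $\CP^1$, we find by induction that $\{f=0\}$ is paved by one affine space of each dimension $0,\dots,n-1$. Hence $W_d$ has the homology of $\CP^{n-1}$. The double retracts onto $W_d$, so
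$$H_*(Q_d)\cong H_*(W_d)\oplus H_*(W_d,\partial W_d)\cong H_*(\CP^{n-1}\times S^2).$$
The classes $a$ and $b$ pulled back from $\CP^n$ and $S^2$ satisfy $a^{n-1}b=\pm d$ and $b^2=0$. Also $a^n=0$, because $a$ is pulled back from $W_d$. This determines the rational cohomology ring. Finally, a regular fiber is simply connected by the Lefschetz hyperplane theorem, and $W_d$ is obtained from it up to homotopy by attaching $n$-cells. So $W_d$ and $Q_d$ are simply connected.
\end{proof}

The property of $f$ that matters below is that $f(1,z)$ vanishes to order $d-1$ at the origin. We will perturb it by terms of lower degree. For a polynomial $h(z)$ of degree at most $d-2$, let $W_{d,h}$ be defined as $W_d$ is, with $f(x)+x_0^d\,h(x_1/x_0,\dots,x_n/x_0)$ in place of $f(x)$.

\begin{lemma}\label{lem:perturb}
If the coefficients of $h$ are small, then $W_{d,h}$ is diffeomorphic to $W_d$. The function $\tau$ has finitely many critical points on it, all in the interior and in the chart $x_0=1$, where $\tau=f(1,z)+h(z)$. Moreover $W_{d,h}$ has a K\"ahler form which equals the standard form of $\CC^n$ on a neighborhood of the origin independent of $h$.
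\end{lemma}

\begin{proof}
The first assertion is Ehresmann's theorem. The added term is divisible by $x_0^2$, so $\tau$ remains a submersion along $x_0=0$. It also remains one near the boundary. The critical set is therefore a compact analytic subset of $\CC^n$, and so it is finite.

Let $\omega_1$ be a K\"ahler form on $\CP^n$ which is standard near $o$, and let $\beta$ be a function on $\CP^n$ equal to $0$ near $o$ and to $1$ near $\{x_0=0\}$. The projection to $\CP^n$ is a local biholomorphism where $x_0\neq 0$, so $\omega_1+c\, i\partial\dbar(\beta|\tau|^2)$ is K\"ahler on $W_{d,h}$ for small $c>0$.
\end{proof}

\section{Achiral points}\label{sec:achiral}

In this section we describe the singular points which we allow a symplectic form to have. We first show how to trade them for an exceptional hypersurface, and then how to produce forms with only these singularities.

\subsection{The local model}

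Let $\pi:E\to\DD$ be the standard Lefschetz fibration with one critical point \cite[\S1.2]{Sei}. Here $E$ is a star-shaped domain with corners in $\CC^n$ and $\pi(z)=\sum z_i^2$. It carries a one-form $\lambda_E$ which is the standard Liouville form near the origin and makes each regular fiber a cotangent disc bundle of $S^{n-1}$. The monodromy is a right-handed Dehn twist. Let $(K,\alpha_K)$ be the contact boundary of the fiber. Near its horizontal boundary $E$ is a product $(-\epsilon,0]\times K\times\DD$ with coordinates $(s,x,w)$, in which $\pi=w$ and $\lambda_E=e^s\alpha_K$.

Write $w=\rho e^{i\vartheta}$ and $\mu=\rho^2d\vartheta$, and for a large constant $A$ put
$$\lambda^\pm=\lambda_E\pm A\,\pi^*\mu .$$
The form $d\lambda^+$ is symplectic on $E$. The form $d\lambda^-$ is symplectic near $\partial E$, where it induces the opposite orientation, and its Liouville field points out of both faces. We write $\overline E$ for $E$ with this opposite orientation. Rounding the corner, we obtain a sphere $S$ with a contact form $\alpha=\lambda^-|_S$, and we set $\xi=\ker\alpha$.

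The Reeb flow of $\alpha$ turns clockwise over $\partial\DD$. Thus $\xi$ is supported by the open book with binding $K=K\times\{0\}$ whose monodromy is a \emph{left-handed} Dehn twist. This is a negative stabilization of the trivial open book, so $\xi$ is overtwisted by \cite[Theorem 1.1]{CMP}.

\begin{definition}
Let $Y$ be a $2n$-manifold with $q$ disjoint copies of the ball $\overline E$ embedded in its interior, preserving orientation. Let $Y^\circ$ be the result of removing these balls and attaching a cylinder $(-\infty,0]\times S$ in place of each. A \textbf{symplectic structure with $q$ achiral points} on $Y$ is a symplectic form on $Y^\circ$ which equals $d(e^t\alpha)$ for $t\ll0$ on each cylinder.

A closed subset $F$ of the interior of $Y^\circ$ which is a symplectic submanifold of codimension two is \textbf{nodal} if it coincides with $\RR\times K$ for $t\ll0$ on each cylinder.
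\end{definition}

\subsection{From achiral points to an exceptional hypersurface}

\begin{proposition}\label{prop:resolve}
Let $Y$ be compact and let $\omega$ be a symplectic structure with achiral points on it. Suppose that there is a nodal submanifold $F$ which has trivial normal bundle and is disjoint from a neighborhood of $\partial Y$. Then $Y=M_+\cup_Z\overline{M_-}$, where $M_-$ lies in the interior and $M_\pm$ are compact symplectic manifolds satisfying the hypotheses of Lemma \ref{lem:gluing} along $Z=\partial M_-$. Near $\partial Y$ the form on $M_+$ is $\omega$.
\end{proposition}

\begin{proof}
The Liouville flow of $\lambda^-$ embeds a neighborhood of $\partial E$ in the symplectization $\RR\times S$. Near the horizontal boundary the Liouville field is $\partial_s+\frac12\rho\,\partial_\rho$. The horizontal boundary therefore sweeps out the region
\begin{equation}\label{eq:region}
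\left\{(s,x,w)\in\RR\times K\times\CC:|w|^2\leq e^s\right\}\quad\text{with form}\quad d(e^s\alpha_K)-A\,d\mu .
\end{equation}
Far down in each cylinder, $F$ is given by $w=0$ in these coordinates.

Since $n\geq3$ we have $H^1(K;\ZZ)=0$, so the normal bundle of $F$ has a trivialization which agrees with the one given by $w$ far down in the cylinders. By the symplectic neighborhood theorem the coordinates (\ref{eq:region}) extend to an identification of a neighborhood of $F$ with a neighborhood of $F\times\{0\}$ in $(F\times\CC,\ \omega|_F-A\,d\mu)$.

Take $c>0$ small and move $\partial E$ down each cylinder by the Liouville flow for time $\log c$. Its horizontal face becomes $\{s=\log c,\ |w|^2\leq c\}$. Cutting off the cylinders along these copies of $\partial E$ and gluing in copies of $E$ gives back $Y$. Let $F_c$ be $F$ truncated at $s=\log c$. If $c$ is small enough, the tube $T=F_c\times\{|w|^2\leq c\}$ lies in the neighborhood just constructed: over a fixed compact part of $F$ this is clear, and over the rest it follows from (\ref{eq:region}).

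Let $M_-$ be the union of $T$ and the copies of $E$. Give it the form $\omega|_F+A\,d\mu$ on $T$ and the form $c\,d\lambda^+$ on each copy of $E$. These agree near the horizontal faces, so $M_-$ is symplectic. Its boundary $Z$ is the union of $F_c\times\{|w|^2=c\}$ and the vertical faces. It is smooth, and $\vartheta$ fibers it over the circle with symplectic fibers.

Let $M_+$ be the closure of the complement of $M_-$, with the form $\omega$. On $Z$ the form $\mu$ is a constant multiple of $d\vartheta$, so the two symplectic forms have the same pullback to $Z$. Near $F_c\times\{|w|^2=c\}$ they are
$$\omega|_F+A\,d(\rho^2)\wedge d\vartheta\ \text{ on }M_-,\qquad \omega|_F+A\,d(-\rho^2)\wedge d\vartheta\ \text{ on }M_+ .$$
The function $\rho^2$ increases out of $M_-$ and $-\rho^2$ increases out of $M_+$. Every component of $Z$ meets this set, so $\theta=d\vartheta$ makes $Z$ a cosymplectic boundary of both pieces.
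\end{proof}

\subsection{Counting achiral points}

The number of achiral points is governed by a relative Euler number. Let $Y^{2n}$ be compact and connected, with an almost complex structure $J$ near its boundary. A stable complex structure extending $J$ can be represented by an orthogonal complex structure $\hat J$ on $TY\oplus\RR^2$ which equals $J\oplus i$ near $\partial Y$. Let $e_1,e_2$ be the standard basis of $\RR^2$ and let $H$ be the orthogonal complement of $e_1$ and $\hat Je_1$. This is a complex bundle of rank $n$ which coincides with $TY$ near the boundary.

\begin{definition}
The \textbf{defect} $\delta(Y)$ is the difference $e(TY;\nu)-e(H;\nu)$ of the Euler numbers relative to a nowhere vanishing section $\nu$ of $TY|_{\partial Y}$.
\end{definition}

The defect is independent of $\nu$ and additive under gluing. The number $e(H;\nu)$ is a relative Chern number, so it is invariant under stably complex bordism fixing the boundary. The next lemma is the relative form of a classical criterion \cite{Tho}.

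\begin{lemma}\label{lem:defect}
The defect is even. If it vanishes, then $J$ extends to an almost complex structure on $Y$.
\end{lemma}

\begin{proof}
The bundles $TY$ and $H$ are the orthogonal complements of the sections $e_2$ and $\hat Je_1$ of the unit sphere bundle of $TY\oplus\RR e_2$. The only obstruction to a homotopy between these sections, fixed near the boundary, is an integer in $H^{2n}(Y,\partial Y;\ZZ)$. Since $\chi(S^{2n})=2$, the defect is twice this integer up to sign. If it vanishes, we lift the homotopy through the fibration $\hat J\mapsto\hat Je_1$ and arrive at a structure with $\hat Je_1=e_2$, which preserves $TY$.
\end{proof}

\begin{lemma}\label{lem:ball}
An almost complex structure compatible with $d\lambda^-$ near $\partial E$ has a stable extension to $\overline E$ of defect $2(-1)^n$.
\end{lemma}

\begin{proof}
Up to homotopy, the structure is compatible with $d\lambda_E$ on the fibers and lifts $-i$ on their symplectic orthogonal. This description extends it to $E\setminus\{0\}$. Near the origin it is $i$ on $\ker d\pi$ and $-i$ on the line spanned by $\nu=\bar z/|z|$. On the span of $\nu,i\nu,e_1,e_2$ consider the complex structures
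$$\hat J_r\nu=-\cos r\; i\nu+\sin r\; e_2,\qquad \hat J_re_1=\sin r\; i\nu+\cos r\; e_2,\qquad 0\leq r\leq\pi.$$
They join the stabilization of our structure to the constant structure $i\oplus(-i)$ on $\CC^n\oplus\RR^2$, which extends over the origin. The vectors $\nu$ and $e_1$ remain complex independent throughout.

The degree of $z\mapsto\bar z$ is $(-1)^n$. This is the index of the vector field $\nu$, so $e(T\overline E;\nu)=(-1)^n$. The bundle $H$ has the complex orientation at the origin while $\overline E$ has the opposite one, so $e(H;\nu)=-(-1)^n$.
\end{proof}

\subsection{Symplectic structures with achiral points}

We use the following case of the main theorem of Eliashberg and Murphy.

\begin{theorem}[{\cite[Theorem 1.1]{EM}}]\label{thm:EM}
Let $C$ be a compact connected cobordism of dimension at least six between nonempty contact manifolds, with every component of the negative boundary overtwisted. Suppose that the almost symplectic structures defined by the symplectizations near the boundary extend over $C$. Then $C$ is a Liouville cobordism between these contact manifolds.
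\end{theorem}

Write $z=x+iy$ and $\lambda_0=\frac12\sum(x_idy_i-y_idx_i)$ on $\CC^n$. We call a compact connected domain $V\subset\CC^n$ \textbf{admissible} if some Liouville field for $d\lambda_0$, defined on all of $\CC^n$, points outwards along $\partial V$.

\begin{proposition}\label{prop:insert}
Let $V$ be admissible and let $Y$ be a compact connected manifold with $\partial Y=\partial V$. Suppose that the complex structure of $\CC^n$ near $\partial V$ has a stable extension to $Y$ of defect $2(-1)^nq$ with $q\geq1$. Then $(\CC^n\setminus V)\cup Y$ has an exact symplectic structure $d\lambda$ with $q$ achiral points which is standard on $\CC^n\setminus V$. We may take $\lambda=e^t\alpha$ far down in the cylinders and $\lambda=\lambda_0$ outside any given neighborhood of $V$.
\end{proposition}

\begin{proof}
Embed $q$ copies of $\overline E$ in $Y$, and deform the stable complex structure so that on each of them it is the one of Lemma \ref{lem:ball}. The complement $C$ of the balls then has defect zero. By Lemma \ref{lem:defect} and Theorem \ref{thm:EM}, it is a Liouville cobordism from $q$ copies of $(S,\xi)$ to $\partial V$.

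Multiply its Liouville form by a small constant and add a piece of symplectization at the positive end, so that it matches the given Liouville form near $\partial V$. Then complete the negative ends. The given form differs from $\lambda_0$ by the differential of a function, which we cut off outside a neighborhood of $V$.
\end{proof}

\section{A symplectic submanifold through the achiral points}\label{sec:hyp}

Let $X=(\CC^n\setminus V)\cup Y^\circ$ and $\lambda$ be as in Proposition \ref{prop:insert}. Let $V'\subset\CC^n$ be a compact domain containing $V$ in its interior, with $\lambda=\lambda_0$ near $\partial V'$ and beyond, and put $X'=(V'\setminus V)\cup Y^\circ$.

Translating $t$ and rescaling $\alpha$, we may assume that $\lambda=e^t\alpha$ for $t\leq2$ on each cylinder. Let $R$ be the Reeb field of $\alpha$ and $\xi_K=\ker\alpha_K$. The function $\phi=\bar\pi|_S$ vanishes transversally and exactly on $K$, and we regard it as a function on the cylinder. Along $K$ the field $R$ is tangent to $K$, and $\xi$ is the symplectic direct sum of $\xi_K$ and the $w$-plane with its reversed orientation. So we can choose a compatible almost complex structure $J$ on $X$ with these properties:
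\begin{itemize}
\item it is standard on $\CC^n\setminus V$;
\item for $t\leq 2$ it is independent of $t$, preserves $\xi$ and maps $\partial_t$ to $R$;
\item $d\phi$ is complex linear at the points of $(-\infty,2]\times K$.
\end{itemize}
In this section we prove:

\begin{proposition}\label{prop:hyp}
There are a smooth function $u:X'\to\CC$ and an entire function $G$ on $\CC^n$ such that:
\begin{enumerate}[(a)]
\item $|\dbar u|<|\partial u|$ at every zero of $u$;
\item $u$ is a positive multiple of $\phi$ for $t\leq-1$;
\item $u=G$ near $\partial V'$.
\end{enumerate}
\end{proposition}

Condition (a) implies that $u$ vanishes transversally along a symplectic submanifold \cite{Don}, and it is preserved by $C^1$-small perturbations supported in a given compact set.

\subsection{Asymptotically holomorphic sections}

For each positive integer $k$ we regard functions on $X$ as sections of the trivial line bundle with the connection $\nabla=d-ik\lambda$. All norms and distances are taken in the metric $g_k=k\,d\lambda(\cdot,J\cdot)$, and $c$ and $C$ denote positive constants independent of $k$.

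A sequence of sections $s_k$, supported in a fixed compact set, is \textbf{asymptotically holomorphic} if
$$|s_k|+|\nabla s_k|+|\nabla^2s_k|\leq C,\qquad |\dbar s_k|+|\nabla\dbar s_k|\leq Ck^{-1/2}.$$
A section is \textbf{$\eta$-transverse along} a submanifold $L$ if, at every point of $L$ where its norm is less than $\eta$, the restriction of its covariant derivative to $TL$ has a right inverse of norm at most $1/\eta$.

\begin{theorem}[Donaldson \cite{Don}, Mohsen \cite{Moh}]\label{thm:DM}
Let $L\subset X$ be a compact real submanifold or a compact domain. Every asymptotically holomorphic sequence has arbitrarily $C^1$-small asymptotically holomorphic perturbations which are $\eta$-transverse along $L$, for some $\eta>0$ and all large $k$.
\end{theorem}

The perturbations are sums of sections concentrated near points of $L$, so it does not matter that $X$ is noncompact. Note that if a linear map to $\CC$ has a right inverse of norm at most $1/\eta$, then its restriction to any real hyperplane has norm at least $\eta$.

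We apply the theorem three times, each perturbation being small compared with the transversality already obtained. This gives $\eta>0$ and a sequence $s_k$ which is $\eta$-transverse along each of:
\begin{enumerate}[(i)]
\item the compact part of $X'$ left after removing the sets $\{t<0\}$;
\item the spheres $\{0\}\times S$;
\item the submanifolds $\{0\}\times K$.
\end{enumerate}
We now modify $s_k$ in the cylinders and near $\partial V'$.

\subsection{The cylinders}

The positive function $\sigma_k=\exp\big(k(1-e^t)\big)$ satisfies
$$\nabla\sigma_k=-ke^t\sigma_k\,(dt+i\alpha),$$
so it is a holomorphic section for $t\leq2$. Let $\beta_+(t)$ be a cutoff function equal to $0$ for $t\leq-1$ and to $1$ for $t\geq-\frac12$, and let $\beta_-(t)=\beta_+(-t)$. Put
$$u_k=\beta_+s_k+\beta_-\phi\,\sigma_k$$
on the cylinders, and $u_k=s_k$ elsewhere.

\begin{lemma}\label{lem:ends}
For large $k$, at every zero of $u_k$ in $X'\setminus\{t<-1\}$ we have $|\dbar u_k|\leq Ck^{-1/2}$ and $|\nabla u_k|\geq c$.
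\end{lemma}

\begin{proof}
We drop the index $k$. Where $t\geq k^{-3/4}$ we have $\sigma\leq\exp(-k^{1/4})$, so there, and away from the cylinders, the assertion follows from (i). It remains to consider a zero $p$ with $-1\leq t\leq k^{-3/4}$. In this range $\beta_-=1$ and
\begin{equation}\label{eq:deriv}
\nabla u=\nabla(\beta_+s)+\sigma\,d\phi-ke^t\phi\sigma\,(dt+i\alpha).
\end{equation}
The form $\dbar\phi$ vanishes on the transverse zero set of $\phi$, so $|\dbar\phi|\leq Ck^{-1/2}|\phi|$. At $p$ we have $|\phi\sigma|=|\beta_+s|\leq C$. Hence $|\dbar u|\leq Ck^{-1/2}$ at $p$.

Suppose that $t\leq-k^{-3/4}$. Then $\sigma\geq\exp(\frac12k^{1/4})$, so $\phi(p)$ is small and $|d\phi|\geq ck^{-1/2}$ at $p$. The middle term of (\ref{eq:deriv}) then dominates the other two, which are $O(k^{1/2})$.

Suppose finally that $|t|\leq k^{-3/4}$. Now $\beta_+=1$, so $\phi\sigma=-s$ at $p$, and the distance from $p$ to $\{0\}\times S$ is $O(k^{-1/4})$. Evaluating (\ref{eq:deriv}) on the unit vector in the direction of $\partial_t$ gives
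$$|\nabla u|\geq ck^{1/2}|s|-C.$$
So either $|\nabla u|\geq1$ at $p$, or $|s(p)|\leq Ck^{-1/2}$, which we assume from now on. By (ii) and the bounds on the derivatives of $s$, the restriction of $\nabla s$ to $\xi$ has norm at least $\eta/2$ at $p$. On $\xi$ the last term of (\ref{eq:deriv}) vanishes. So we are done if $|\sigma\,d\phi|\leq\eta/4$.

Otherwise $\sigma\geq ck^{1/2}$, and so $|\phi(p)|=|s(p)|/\sigma\leq Ck^{-1}$. The distance from $p$ to $\{0\}\times K$ is then $O(k^{-1/4})$. Near $K$ the spaces $\xi\cap\ker d\phi$ form a smooth subbundle which extends $\xi_K$. By (iii), the restriction of $\nabla s$ to this subbundle has norm at least $\eta/2$ at $p$. On it $\nabla u=\nabla s$ by (\ref{eq:deriv}), which completes the proof.
\end{proof}

\subsection{The outer boundary}

The following is the flat version of Donaldson's comparison between asymptotically holomorphic and holomorphic sections \cite{Don}.

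\begin{lemma}\label{lem:fock}
Let $v_k$ be an asymptotically holomorphic sequence on $(\CC^n,\lambda_0)$. Then there are entire functions $G_k$ with $|v_k-G_ke^{-k|z|^2/4}|_{C^1}\leq Ck^{-1/2}$.
\end{lemma}

\begin{proof}
The holomorphic sections are the products of $e^{-k|z|^2/4}$ with entire functions. Let $v_k'$ be the $L^2$-orthogonal projection of $v_k$ onto them. Rescale the coordinates by $\sqrt k$ and write $v_k=\varphi\,e^{-|z|^2/4}$. Then $v_k'(0)$ is the mean of $\varphi$ for the Gaussian weight $e^{-|z|^2/2}$.

By the Cauchy--Pompeiu formula on each complex line, the mean of $\varphi$ over the sphere of radius $r$ differs from $\varphi(0)$ by at most $Cr\,e^{r^2/4}\sup|\dbar v_k|$. Integrating in $r$ gives $|v_k'(0)-v_k(0)|\leq Ck^{-1/2}$. Translations lift to automorphisms of the bundle with connection, so the same bound holds at every point. The bound on first derivatives follows from the elliptic estimate for $\dbar$ on unit balls.
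\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hyp}]
Let $\beta$ be a cutoff function on $\CC^n\setminus V$ which equals $1$ near $\partial V'$ and has compact support in the region where $\lambda=\lambda_0$. The sequence $\beta s_k$ is asymptotically holomorphic on $\CC^n$, so Lemma \ref{lem:fock} applies to it and gives entire functions $G_k$. Using a second fixed cutoff function, supported where $\beta=1$, replace $u_k$ by $G_ke^{-k|z|^2/4}$ near $\partial V'$. This changes $u_k$ by $O(k^{-1/2})$ in $C^1$, in a region where it is $\eta$-transverse. So the estimates of Lemma \ref{lem:ends} still hold.

At a zero we have $\nabla u_k=du_k$. Hence (a) holds for large $k$, the range $t\leq-1$ being covered by the choice of $J$. Fix such a $k$, put $G=G_k$, and obtain $u$ from $u_k$ by multiplying it by a positive function equal to $e^{k|z|^2/4}$ near $\partial V'$.
\end{proof}

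\section{The existence problem}\label{sec:existence}

\begin{theorem}\label{thm:main}
Let $N$ be a closed connected stably complex manifold of dimension $2n\geq6$. Then there is an integer $d_0$ such that $N\#Q_d$ admits a $b$-symplectic structure for every $d\geq d_0$.
\end{theorem}

The simplest plan would be to insert $N$ in a ball around the critical point of $W_d$. This can fail, because the defect need not have the sign required by Proposition \ref{prop:insert}. To correct the sign we leave $j$ Lefschetz handles out of both halves of $Q_d$, and restore them by $j$ surgeries inside the region where $N$ is inserted.

\begin{proof}
\emph{Step 1: the region to be replaced.} Fix $j\geq1$ and disjoint closed balls $D_1,\dots,D_j\subset\RR^n$ of radius $2$, with centers $a_1,\dots,a_j$. Let $\Omega\subset\RR^n$ be a large closed ball containing them in its interior, with the open balls of radius $1$ around the $a_\ell$ removed. The polynomial
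$$\psi(z)=-\prod_{\ell=1}^j\ \sum_{i=1}^n(z_i-a_{\ell,i})^2$$
is negative on $\RR^n\setminus\{a_1,\dots,a_j\}$ and has nondegenerate maxima on $\RR^n$ at the $a_\ell$. Let $V$ be the domain $\{x+iy:x\in\Omega,\ |y|\leq r\}$ with its corners rounded, and let $V'$ be a slightly larger domain. We take $r$ so small that $\operatorname{Re}\psi<0$ on $V'$.

The domain $V$ is admissible. Indeed, let $v$ be a compactly supported vector field on $\RR^n$ which points out of $\Omega$ and satisfies $|Dv|<1$. The sum of $\sum y_i\partial_{y_i}$ and the cotangent lift of $v$ is a Liouville field which points out of both faces of $V$.

Let $V^\#$ be the result of surgery on $V$ along the spheres $\partial D_\ell$, framed by the radial vector together with $\partial_{y_1},\dots,\partial_{y_n}$. The trace of this surgery embeds in $\CC^n\times\RR$, with hemispheres over the $D_\ell$ as the cores of the handles. So it is a stably complex bordism from $V$ to $V^\#$ fixing the boundary. Hence $Y=V^\#\#N$ has a stable complex structure bordant to that of $V\sqcup N$. Each surgery changes the Euler characteristic by $2(-1)^n$. Taking $\nu$ to be the outward normal, we get
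$$\delta(Y)=\chi(Y)-\chi(V)-c_n[N]=2(-1)^nj+\chi(N)-2-c_n[N].$$
This number is even, so for large $j$ it equals $2(-1)^nq$ with $q\geq1$. We fix such a $j$.

Propositions \ref{prop:insert} and \ref{prop:hyp} now give a symplectic structure with achiral points on $(V'\setminus V)\cup Y$, together with functions $u$ and $G$. Adding a small constant to $G$, and to $u$ near $\partial V'$, we may assume that $G(a_\ell)\neq0$ for all $\ell$.

\smallskip
\emph{Step 2: a holomorphic function with the same zeros as $G$.} Choose distinct complex numbers $c_1,\dots,c_j$ of modulus one. Choose a polynomial $p$ such that $Ge^p$ has value $c_\ell$ and vanishing differential at $a_\ell$ for each $\ell$, and put
$$\Phi=G\,e^{p+\kappa\psi}.$$
On $D_\ell$ the function $\log|Ge^p|$ is bounded above by a multiple of $|x-a_\ell|^2$, and $\psi$ by a negative multiple. So for large $\kappa$ we have
\begin{equation}\label{eq:Phi}
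|\Phi|<1\ \text{ on }V',\qquad |\Phi(x)|\leq e^{-|x-a_\ell|^2}\ \text{ on }D_\ell .
\end{equation}
The point $a_\ell$ is a critical point of $\Phi$ with value $c_\ell$. It is nondegenerate, since the Hessian matrix of $\log\Phi$ there has negative definite real part.

Let $B\subset\CC^n$ be a closed ball containing $V'$ and the $D_\ell$ in its interior. Every holomorphic function $\Phi'$ which is sufficiently close to $\Phi$ on $B$ has the following two properties.

\begin{enumerate}[(A)]
\item There is a function $u'$ on $X'$ which equals $\Phi'$ near $\partial V'$ and satisfies (a) and (b) of Proposition \ref{prop:hyp}.
\item Near each $a_\ell$ there is a nondegenerate critical point $a'_\ell$ of $\Phi'$. Let $\Gamma_\ell$ be the ray $[1,\infty)\cdot\Phi'(a'_\ell)$, and let $D'_\ell$ be the translate of $D_\ell$ centered at $a'_\ell$. Then the rays are disjoint and miss $\Phi'(V')$. On $D_\ell'$ the function $|\Phi'|$ has a nondegenerate maximum at the center, and the center is the only point of $D'_\ell$ which is mapped to one of the rays.
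\end{enumerate}

For (A), note that $\Phi'e^{-p-\kappa\psi}$ is $C^1$-close to $G$ near $\partial V'$. Interpolate between $u$ and this function, and multiply the result by the exponential of $p+\kappa\psi$ cut off away from $\partial V'$. Property (B) holds for $\Phi$ by (\ref{eq:Phi}), and it is stable under $C^2$-small perturbations.

\smallskip
\emph{Step 3: shrinking into the singular point.} Choose a polynomial $P$ close to $\Phi$ on $B$, and put $d_0=\max(\deg P+2,\,3)$. Nothing so far depends on $d$. Given $d\geq d_0$, set $m=d-\frac32$ and
$$h(z)=\epsilon^mP(z/\epsilon).$$
As $\epsilon\to0$ the coefficients of $h$ tend to zero, because $m>\deg P$. So Lemma \ref{lem:perturb} applies to $W=W_{d,h}$ for small $\epsilon$.

Embed $B$ in $W$ by $z\mapsto\epsilon z$, and multiply the K\"ahler form by $\epsilon^{-2}$ so that it is the standard form on $B$. The function $\Phi'=\epsilon^{-m}\tau$ is defined on all of $W$, and on $B$ it is given by
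$$\Phi'(z)=P(z)+\epsilon^{-m}f(1,\epsilon z).$$
This tends to $P$ as $\epsilon\to0$, because $f(1,z)$ vanishes to order $d-1>m$ at the origin. Thus (A) and (B) hold for small $\epsilon$.

Adding a small generic linear function to $h$ makes all critical points of $\Phi'$ on $W$ nondegenerate, with distinct values. Adding a small generic constant then makes these values nonzero, with distinct arguments. So we may assume that $0$ is a regular value of $\Phi'$ and that $a'_\ell$ is the only critical point over $\Gamma_\ell$.

\smallskip
\emph{Step 4: leaving out $j$ handles.} Near $a'_\ell$ choose holomorphic coordinates $\zeta$ in which $\Phi'=\Phi'(a'_\ell)\exp(-\sum\zeta_i^2)$. By (B), the disc $D'_\ell$ is there a graph over $\{\operatorname{Im}\zeta=0\}$, on which $|\operatorname{Im}\zeta|<|\operatorname{Re}\zeta|$ away from the center. Multiplying the graphing function by a cutoff, we isotope $D'_\ell$ so that it coincides with $\{\operatorname{Im}\zeta=0\}$ near its center. The center is still the only point of $D'_\ell$ lying over the rays.

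Let $\Delta$ be the disc $\Phi'(W)$ with thin neighborhoods of the rays $\Gamma_\ell$ removed and its boundary smoothed, and let $W'\subset W$ be the preimage of $\Delta$. By Example \ref{ex:family} it has cosymplectic boundary. Its interior contains $V'$ and the fiber $\{\Phi'=0\}$. The part of $D'_\ell$ outside $W'$ is a small Lefschetz thimble for $a'_\ell$. So $W$ is obtained from $W'$ by attaching $j$ handles of index $n$ with these thimbles as cores.

Now attach the same handles to $W'\times[0,1]$ and take boundaries. We see that the double $Q_d$ of $W$ is obtained from the double $Q'$ of $W'$ by surgery on the spheres $D'_\ell\cap\partial W'$. Their framings consist of a normal framing of $D'_\ell$ and the normal to $\partial W'$.

The annuli $D'_\ell\cap W'$, taken in the first half of $Q'$, give an isotopy from these framed spheres to the spheres $\partial D'_\ell$, framed by $\partial_{y_1},\dots,\partial_{y_n}$ and the radial vector. A small translation inside $V$ takes the latter to the framed spheres of Step 1. Therefore $(Q'\setminus V)\cup V^\#$ is diffeomorphic to $Q_d$, and
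\begin{equation}\label{eq:diffeo}
(Q'\setminus V)\cup Y\cong N\#Q_d .
\end{equation}

\smallskip
\emph{Step 5: conclusion.} The manifold $\widehat W=(W'\setminus V)\cup Y$ has a symplectic structure with $q$ achiral points, and it has the same cosymplectic boundary as $W'$. By (A), the function $u'$ on $X'$ and the function $\Phi'$ on $W'\setminus V'$ fit together to a smooth function on $\widehat W^\circ$. It vanishes transversally, and its zero set $F$ is symplectic: inside $X'$ by condition (a), and outside because $0$ is a regular value of the holomorphic function $\Phi'$.

Thus $F$ is a nodal submanifold which stays away from the boundary. Being the transverse zero set of a function, it has trivial normal bundle. Proposition \ref{prop:resolve} splits $\widehat W$ into symplectic pieces $M_+$ and $M_-$. We apply Lemma \ref{lem:gluing} to $M_+$ and the disjoint union of $M_-$ with a second copy of $W'$. This gives a $b$-symplectic structure on $\widehat W\cup\overline{W'}$, which is $N\#Q_d$ by (\ref{eq:diffeo}).
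\end{proof}

\begin{remark}
The assumption $n\geq3$ is essential in Theorem \ref{thm:EM}, which fails in dimension four. For $n=2$ the hypersurface $\{f=0\}$ is a rational cuspidal curve and $Q_d$ has the homology of $S^2\times S^2$. In this sense Theorem \ref{thm:main} is the higher dimensional counterpart of the theorem of Cavalcanti quoted in the introduction.
\end{remark}

\section{The topology of closed $b$-symplectic manifolds}\label{sec:consequences}

We first observe that the hypothesis of Theorem \ref{thm:main} is almost always necessary.

\begin{corollary}\label{cor:iff}
Let $N$ be a closed connected oriented manifold of dimension $2n\geq6$, with $n$ not divisible by four. The following are equivalent:
\begin{enumerate}[(a)]
\item $N$ is stably complex;
\item $N$ is a connected summand of a closed oriented $b$-symplectic manifold;
\item $N\#Q_d$ is $b$-symplectic for all large $d$.
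\end{enumerate}
\end{corollary}

\begin{proof}
Only the implication from (b) to (a) remains. By Theorem \ref{thm:obstructions} the complement of a ball in $N$ is stably complex. The obstruction to extending this structure over the ball lies in $\pi_{2n-1}(SO/U)$, which vanishes unless $2n\equiv0$ modulo $8$.
\end{proof}

Next we turn to Betti numbers. The middle Betti number has the parity of the Euler characteristic and is always even when $n$ is odd, so in that case the following list is complete.

\begin{corollary}\label{cor:betti}
Let $n\geq3$ and let $b_0,\dots,b_{2n}$ be nonnegative integers with $b_n$ even. They are the Betti numbers of a closed connected oriented $b$-symplectic manifold if and only if
$$b_0=1,\qquad b_i=b_{2n-i}\ \text{ for all }i,\qquad b_{2i}\geq2\ \text{ for }0<i<n.$$
\end{corollary}

\begin{proof}
The conditions are necessary by Poincar\'e duality and Theorem \ref{thm:obstructions}. If they hold, Proposition \ref{prop:Q} shows that the $b_i$ are the Betti numbers of $N\#Q_d$ for a suitable connected sum $N$ of manifolds $S^i\times S^{2n-i}$. Such an $N$ is stably parallelizable, so Theorem \ref{thm:main} applies.
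\end{proof}

Even the smallest possible homology does not make a $b$-symplectic manifold simple.

\begin{corollary}
Let $\Gamma$ be a finitely presented group with $H_1(\Gamma;\ZZ)=H_2(\Gamma;\ZZ)=0$. For every $n\geq3$ there is a closed $b$-symplectic manifold with fundamental group $\Gamma$ and with the integral homology of $\CP^{n-1}\times S^2$.
\end{corollary}

\begin{proof}
By \cite{Ker}, the group $\Gamma$ is the fundamental group of a smooth homology sphere $N$ of dimension $2n$, and homology spheres are stably parallelizable. Apply Theorem \ref{thm:main} and Proposition \ref{prop:Q}.
\end{proof}

\begin{remark}
We do not know whether, for $n\geq 3$, the conditions of Theorem \ref{thm:obstructions} already imply that $M$ is $b$-symplectic. If they do, the sequence $Q_d$ can be replaced by the single manifold $\CP^{n-1}\times S^2$. In our construction $d$ grows with the degree of the polynomial $P$, which is dictated by the submanifold of section \ref{sec:hyp}, and we have no bound for it independent of $N$.
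\end{remark}

\end{document}
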